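\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}
\newcommand{\ut}{\tilde u}
\newcommand{\vt}{\tilde v}

\title{A short proof of comparison for Wasserstein PDEs\\
with state- and law-dependent common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

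\begin{abstract}
We give a short, self-contained proof of the comparison principle of Bayraktar,
Ekren, He and Zhang for second-order equations on $\Pc_2(\R)$ whose common noise
depends on the state and on the law. The Crandall--Ishii lemma is replaced by the
interpolation of a parabola through three points. For Hamiltonians that are convex
or concave in the Hessian, and hence for Bellman equations, we prove the theorem
under its original hypotheses. For arbitrary Hamiltonians we require the Lipschitz
constant in the Hessian to grow at most like the square root of the second moment,
whereas the original statement allows the second moment itself. This restriction is
needed: for every larger power we construct a counterexample that satisfies all the
original hypotheses.
\end{abstract}

{\small
\noindent\textbf{\textit{Keywords:}} Comparison principle; viscosity solutions;
Wasserstein space; common noise; Bellman equations; counterexample.

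\smallskip
\noindent\textbf{\textit{2020 Mathematics Subject Classification:}}
Primary 35D40, 35R15; Secondary 35B51, 49L25.}

\tableofcontents

\section{Introduction}\label{sec:intro}

In mean field control and in control under partial observation, the state of the
system is a conditional law. The noise on which one conditions moves this law at
random, so the dynamic programming equation is of second order in the measure.
Uniqueness for such equations rests on a comparison principle.

Soner and Yan \cite{SY1,SY2} proved comparison for first-order equations by doubling
variables with a Fourier distance between measures. For common noise acting by
translations, Bayraktar, Ekren and Zhang \cite{BEZ} added a finite-dimensional
variable in which the Hessian becomes an ordinary second derivative. Semicontinuous
solutions were then treated by Daudin, Jackson and Seeger \cite{DJS} on the torus,
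and by Bayraktar, Ekren, He and Zhang \cite{BEHZ} on $\R^d$. The latter work derives
an Ishii lemma on the Wasserstein space from the theorem on sums
\cite[Theorem 3.2]{CIL}. Comparison results in other settings include
\cite{BCEQTZ,BL,EHLT}. The paper closest to ours is \cite{source}, which allows a
common-noise coefficient $\sigma_0(x,\mu)$ by replacing translations with a nonlinear
flow. Its central result is the comparison principle \cite[Theorem 3.1]{source}, whose
proof invokes the Ishii lemma of \cite{BEHZ}.

Our first purpose is to prove comparison in the setting of \cite{source} by elementary
means. Two observations make this possible. First, the auxiliary variable $m$ is a
scalar and the Hamiltonian does not involve $\pa_m$. It is therefore unnecessary to
double $m$: a single interpolating parabola serves as a test function for both the
subsolution and the supersolution. Second, the extended functions take the same values
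at $(\mu,m)$ and at $(\mu_m,0)$, where $\mu_m$ is the image of $\mu$ under the flow.
This confines the argument to $|m|\le1$, where the exponential weights in the
hypotheses are harmless. The proof uses neither the theorem on sums nor the results
of Alexandrov and Jensen behind it. It needs no closures of jets and no derivatives of
the flow.

Our second purpose is to determine how much of \cite[Theorem 3.1]{source} is true.
\emph{That statement is false in its full generality}, so we cannot prove it verbatim.
It allows the Lipschitz constant of the Hamiltonian in the Hessian to grow like
$R(\mu)^2=1+\int x^2\,\mu(dx)$. The situation is as follows.
\begin{itemize}
\item If the Hamiltonian is convex or concave in the Hessian, the statement holds with
no change in its hypotheses (Theorem~\ref{thm:comparison}(a)). This covers Bellman
Hamiltonians, including those of both applications in \cite{source}.
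\item For an arbitrary Hamiltonian, it holds if this one Lipschitz constant grows at
most like $R(\mu)$ (Theorem~\ref{thm:comparison}(b)).
\item For every exponent strictly between $1$ and $2$, it can fail when the constant
grows like that power of $R(\mu)$ (Theorem~\ref{thm:counter}).
\end{itemize}

Several ingredients are borrowed. The flow, the notion of solution, the structural
hypotheses and the time factor in our weight come from \cite{source}. Penalization by
moments appears in \cite{SY2,BEHZ}. Splitting the squared distance and then optimizing
out the measure is the first step of \cite[Lemma 3.1]{BEHZ}, in the spirit of Lions
\cite{Lions}; we use a midpoint version of it. The three-point parabola is the device
behind Schwarz's classical theorem on the symmetric second derivative
\cite{Zygmund}. We know no reference for Lemma~\ref{lem:parabola} itself, but it is
elementary and may well be known. The counterexample exploits the classical link between
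explosion and non-uniqueness; see \cite[Section 5.5]{KS} for explosion of
one-dimensional diffusions.

After fixing notation, we describe the equation in Section~\ref{sec:transform}.
Section~\ref{sec:comparison} contains the proof of comparison, and
Section~\ref{sec:counter} the counterexample. Appendix~\ref{app:commutator} proves a
Fourier estimate used only in the counterexample, and Appendix~\ref{app:flow}
constructs the flow.

\subsection{Notation}\label{subsec:notation}

Fix $T>0$ and $\lambda>3/2$. We write $\Pc_2=\Pc_2(\R)$ for the probability measures
with finite second moment, $\langle f,\eta\rangle=\int f\,d\eta$, and
\[
R(\mu):=\Big(1+\int_\R x^2\,\mu(dx)\Big)^{1/2}.
\]
As in \cite[Section 3]{source}, $\Pc_2$ carries the topology of the Wasserstein
distance $W_1$ unless stated otherwise. The function $R$ is then lower semicontinuous
with compact sublevel sets. The space $B_q$ consists of the Borel functions with
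$|f|_q:=\sup_x|f(x)|/(1+x^2)<\infty$. The norm $|\cdot|_q$ and the range of $\lambda$
are left implicit in \cite{source}. Our norm is the quadratic analogue of the one in
\cite{BEHZ}, and our range of $\lambda$ contains the one used there.

Let $f_k(x)=(2\pi)^{-1/2}e^{ikx}$ and $\varpi(k)=(1+k^2)^{-\lambda}$. For a finite
signed measure $\eta$, put $F_k(\eta)=\langle f_k,\eta\rangle$ and
\[
K\eta(x):=\int_\R\operatorname{Re}\big(F_k(\eta)\overline{f_k(x)}\big)\varpi(k)\,dk,
\qquad
\rho_F^2(\mu,\nu):=\int_\R|F_k(\mu-\nu)|^2\varpi(k)\,dk .
\]
Since $\int k^2\varpi(k)\,dk<\infty$, we have $\rho_F\le CW_1$, and $K\eta$ is $C^2$
with bounded derivatives. By dominated convergence,
\begin{equation}\label{eq:Kcont}
\mu_j\to\mu\quad\Longrightarrow\quad
\|(K(\mu_j-\mu))'\|_\infty+\|(K(\mu_j-\mu))''\|_\infty\to0 .
\end{equation}

Let $E=[0,T]\times\Pc_2$ and $\Theta=E\times\R$. For $a=(t,\mu)$ and $b=(s,\nu)$ in
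$E$, and for $\theta=(a,m)$ and $\iota=(b,n)$ in $\Theta$, set
\[
\|a-b\|^2:=|t-s|^2+\rho_F^2(\mu,\nu),\qquad
d_F^2(\theta,\iota):=\|a-b\|^2+|m-n|^2 .
\]
The map $(t,\mu)\mapsto(t,F_\cdot(\mu))$ is a continuous affine injection of $E$ into a
Hilbert space, and $\|\cdot\|$ is the norm of that space. A \emph{modulus} is a
nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

\subsection{Measure derivatives}\label{subsec:derivatives}

A \emph{linear functional derivative} of $\varphi:\Pc_2\to\R$ is a jointly continuous
function $\delta_\mu\varphi(\mu,x)$, belonging to $B_q$ for each $\mu$, such that
\begin{equation}\label{eq:flat}
\varphi(\nu)-\varphi(\mu)=\int_0^1
\big\langle\delta_\mu\varphi(\mu+r(\nu-\mu),\cdot),\,\nu-\mu\big\rangle\,dr .
\end{equation}
We write $D_\mu\varphi=\pa_x\delta_\mu\varphi$ and
$D_{x\mu}\varphi=\pa^2_{xx}\delta_\mu\varphi$. A \emph{test function} (a partial
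$C^2$-regular function in \cite{source}) is a continuous $\varphi:\Theta\to\R$ that is
$C^{1,2}$ in $(t,m)$ and whose derivatives $D_\mu\varphi,D_{x\mu}\varphi\in B_q$ exist
and are jointly continuous. In these definitions continuity refers to $W_2$, so that
the second moment is a test function, as it is in \cite{source}. We abbreviate
\[
\Dc\varphi:=(D_\mu\varphi,\ D_{x\mu}\varphi,\ \pa^2_{mm}\varphi).
\]
The comparison proof needs only the following derivatives:
\begin{equation}\label{eq:examples}
D_\mu R(\mu)(x)=\frac{x}{R(\mu)},\qquad D_{x\mu}R(\mu)(x)=\frac1{R(\mu)},\qquad
\delta_\mu\rho_F^2(\mu,\zeta)=2K(\mu-\zeta).
\end{equation}

\section{The equation and its transform}\label{sec:transform}

\subsection{The Wasserstein PDE}

Given a Hamiltonian $G$, we study
\begin{equation}\label{eq:PDE}
-\pa_tu=G(t,\mu,D_\mu u,D_{x\mu}u,\Hc_{\sigma_0}u)\qquad\text{on }[0,T)\times\Pc_2,
\end{equation}
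where, for smooth $u$,
\[
\Hc_{\sigma_0}u=\iint D_{\mu\mu}u(x,y)\,\sigma_0(x,\mu)\sigma_0(y,\mu)\,\mu(dx)\mu(dy)
+\int D_{x\mu}u(x)\,\sigma_0^2(x,\mu)\,\mu(dx).
\]

\subsection{The flow and the augmented equation}

We use only the following part of \cite[Assumption 2.1]{source}.

\begin{assumption}\label{ass:sigma}
There are constants $c,L_0$ such that $|\sigma_0|\le c$ and
\[
|\sigma_0(x,\mu)-\sigma_0(y,\nu)|\le L_0\big(|x-y|+\rho_F(\mu,\nu)\big)
\qquad\text{for all }x,y,\mu,\nu.
\]
\end{assumption}

The flow of \cite{source} is the solution of
\begin{equation}\label{eq:flow}
\pa_m\psi(x,\mu,m)=\sigma_0(\psi(x,\mu,m),\mu_m),\qquad
\mu_m:=\psi(\cdot,\mu,m)_\#\mu,\qquad \psi(x,\mu,0)=x .
\end{equation}
(It is also written there as a transport equation, of which \eqref{eq:flow} is the
characteristic system.) Appendix~\ref{app:flow} shows that $\psi$ is well defined and
that
\begin{equation}\label{eq:flowfacts}
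(\mu,m)\mapsto\mu_m\ \text{ is continuous},\qquad R(\mu_m)\le R(\mu)+c|m| .
\end{equation}

For a function $u$ on $E$, put $\ub(t,\mu,m):=u(t,\mu_m)$. The chain rule turns
\eqref{eq:PDE} into $-\pa_t\ub=G^e(\theta,\Dc\ub)$, where
\begin{equation}\label{eq:Ge}
G^e(t,\mu,m,p,q,X)=
G\big(t,\mu_m,P,Q,X-\langle P\,\Gamma(\cdot,\mu_m),\mu_m\rangle\big).
\end{equation}
Here $\Gamma(x,\mu)=(\sigma_0\pa_x\sigma_0)(x,\mu)
+\langle D_\mu\sigma_0(x,\mu)\,\sigma_0(\cdot,\mu),\mu\rangle$, and the functions $P,Q$
depend on $(\mu,m,p,q)$ but not on $X$; see \cite[Section 2.2]{source}. Their form plays
no role in Section~\ref{sec:comparison}, where $G^e$ may be any function satisfying the
stated hypotheses. In Section~\ref{sec:counter} we use that, if $\sigma_0$ does not
depend on $\mu$, then
\begin{equation}\label{eq:P}
P(\psi(x,m))=\frac{p(x)}{\pa_x\psi(x,m)},\qquad \Gamma=\sigma_0\sigma_0' .
\end{equation}

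\subsection{Viscosity solutions}

\begin{definition}[{\cite[Section 2.3]{source}}]\label{def:viscosity}
A bounded function $u:E\to\R$ is a \emph{viscosity subsolution} of \eqref{eq:PDE} if
\[
\pa_t\varphi(\theta)+G^e(\theta,\Dc\varphi(\theta))\ge0
\]
whenever $\varphi$ is a test function and $\ub-\varphi$ has a local maximum at
$\theta\in[0,T)\times\Pc_2\times\R$. It is a \emph{viscosity supersolution} if the
opposite inequality holds at local minima.
\end{definition}

All our arguments apply whether ``local'' refers to $W_1$ or to $W_2$.

\section{A parabola lemma and comparison}\label{sec:comparison}

The following lemma takes the place of the Crandall--Ishii lemma.

\begin{lemma}[Common parabola]\label{lem:parabola}
Let $U,-V:[-1,1]\to\R$ be upper semicontinuous, and let $U-V$ attain its maximum at
$m^*\in(-1,1)$. Then there are points $m_j,n_j\to m^*$ and polynomials $P_j$ of degree
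at most two such that $U-P_j$ has a local maximum at $m_j$, $V-P_j$ has a local minimum
at $n_j$, and
\[
U(m_j)\to U(m^*),\qquad V(n_j)\to V(m^*).
\]
\end{lemma}

\begin{proof}
Translating and subtracting constants, we may assume that $m^*=0$ and $U(0)=V(0)=0$.
Then $U\le V$. For small $h>0$, let $y_\pm$ be the point of $[U(\pm h),V(\pm h)]$
closest to $0$. Let $P_h$ be the polynomial of degree at most two with $P_h(0)=0$ and
$P_h(\pm h)=y_\pm$. By semicontinuity, $|y_\pm|\le U(\pm h)^++V(\pm h)^-\to0$ as
$h\to0$. Hence $\max_{[-h,h]}|P_h|\le|y_+|+|y_-|\to0$.

The function $U-P_h$ vanishes at $0$ and is nonpositive at $\pm h$. It therefore attains
its maximum over $[-h,h]$ at an interior point $m_h$, and $U(m_h)\ge P_h(m_h)\to0$.
Upper semicontinuity gives $U(m_h)\to0$. The same argument applies to $P_h-V$.
\end{proof}

The structural hypothesis is \cite[Assumption 3.2]{source}, in our notation.

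\begin{assumption}\label{ass:G}
There are constants $L_G,C_*>0$ and a modulus $\omega_G$ with the following properties.
\begin{enumerate}[(i)]
\item For all $\theta=(t,\mu,m)$, $p_i,q_i\in B_q$ and $X_i\in\R$,
\begin{multline*}
|G^e(\theta,p_1,q_1,X_1)-G^e(\theta,p_2,q_2,X_2)|\\
\le L_GR(\mu)^2e^{C_*|m|}\big(|p_1-p_2|_q+|q_1-q_2|_q+|X_1-X_2|\big).
\end{multline*}
\item For all $\e>0$, all $\theta=(t,\mu,m)$ and $\iota=(s,\nu,n)$ with $t,s<T$, and all
$X\le X'$, the function $\kappa=\e^{-1}K(\mu-\nu)$ satisfies
\begin{multline*}
G^e(\theta,\kappa',\kappa'',X)-G^e(\iota,\kappa',\kappa'',X')\\
\le\omega_G\Big(\frac{d_F^2(\theta,\iota)}{\e}+d_F(\theta,\iota)\Big)
\big(e^{C_*|m|}+e^{C_*|n|}\big)\big(R(\mu)^2+R(\nu)^2-1\big).
\end{multline*}
\end{enumerate}
\end{assumption}

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let Assumptions~\ref{ass:sigma} and~\ref{ass:G} hold, together with one of the following
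conditions.
\begin{enumerate}[(a)]
\item Each function $X\mapsto G^e(\theta,p,q,X)$ is convex or concave. By
\eqref{eq:Ge}, this holds if $G$ is convex or concave in its last argument.
\item There is $\Lambda$ such that $X\mapsto G^e(\theta,p,q,X)$ is
$\Lambda R(\mu)$-Lipschitz for all $p,q$ and all $\theta=(t,\mu,m)$ with $t<T$ and
$|m|\le1$.
\end{enumerate}
Let $u,-v:E\to\R$ be bounded and upper semicontinuous, with $u$ a viscosity subsolution
and $v$ a viscosity supersolution of \eqref{eq:PDE}. If $u(T,\cdot)\le v(T,\cdot)$, then
$u\le v$ on $E$.
\end{theorem}

\begin{proof}
\emph{Step 1: Condition (a) implies (b).}
Let $\theta_0=(0,\delta_0,0)$ and $g_0=G^e(\theta_0,0,0,\cdot)$. By (i), $g_0$ is
$L_G$-Lipschitz. Let $g=G^e(\theta,p,q,\cdot)$ with $t<T$. Apply (ii) with $\e=1$ and
$X'=X$ to the pairs $(\theta,\theta_0)$ and $(\theta_0,\theta)$, and use (i) to change
the arguments $(\kappa',\kappa'')$. This shows that $g-g_0$ is bounded on $\R$, so
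$|g(X)|\le C+L_G|X|$. A convex or concave function with this bound is $L_G$-Lipschitz.
We may thus assume (b), with $\Lambda\ge L_Ge^{C_*}$.

\medskip
\noindent\emph{Step 2: Localization.}
Suppose that $u>v$ at some point. Let $L=1+2\Lambda(c+2)$ and
\[
w(t,\mu,m):=\delta e^{-Lt}\big(R(\mu)+(c+1)m^2\big),\qquad
\ut:=\ub-w,\qquad\vt:=\vb+w .
\]
Fix $\delta>0$ so small that $M:=\sup_{E\times[-1,1]}(\ut-\vt)>0$, and put
$\gamma=\delta e^{-LT}$. By \eqref{eq:flowfacts}, $\ut$ and $-\vt$ are upper
semicontinuous, and their superlevel sets in $E\times[-1,1]$ are compact.

No point where $M$ is attained has $t=T$, because $\ut-\vt<0$ there. No such point has
$|m|=1$ either. Indeed, passing from $(t,\mu,m)$ to $(t,\mu_m,0)$ leaves $\ub-\vb$
unchanged, and strictly decreases $w$ because $R(\mu_m)\le R(\mu)+c$.

By (i), (b) and \eqref{eq:examples}, adding $\pm\Dc w(\theta)$ to the last three
arguments of $G^e$ at a point with $t<T$ and $|m|\le1$ changes its value by at most
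\[
\Lambda\delta e^{-Lt}\Big(R(\mu)^2\cdot\frac{3}{2R(\mu)}+2(c+1)R(\mu)\Big)\le(L-1)w .
\]
Since $\pa_tw=-Lw$ and $w\ge\gamma$, we obtain, at points with $t<T$ and $|m|<1$,
\begin{equation}\label{eq:strict}
\begin{aligned}
\pa_t\varphi+G^e(\cdot,\Dc\varphi)&\ge\gamma&&\text{at local maxima of }\ut-\varphi,\\
\pa_t\varphi+G^e(\cdot,\Dc\varphi)&\le-\gamma&&\text{at local minima of }\vt-\varphi .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 3: Doubling $(t,\mu)$.}
The set
$\Kc:=\{(\theta,\iota)\in(E\times[-1,1])^2:\ut(\theta)\ge\vt(\iota)\}$
is compact, and $R(\mu),R(\nu)$ are bounded on it. Choose $r>0$ so that the right-hand
side of (ii) is at most $\gamma$ whenever $(\theta,\iota)\in\Kc$ and the argument of
$\omega_G$ is less than $r$. The function
\[
\Phi_\e(a,b,m):=\ut(a,m)-\vt(b,m)-\frac{\|a-b\|^2}{2\e}
\]
attains a maximum $M_\e\ge M$ on $E^2\times[-1,1]$. We claim that, for small $\e$,
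\emph{every} maximizer $(a,b,m)$, with $a=(t,\mu)$ and $b=(s,\nu)$, satisfies
\begin{equation}\label{eq:good}
t,s<T,\qquad|m|<1,\qquad\e^{-1}\|a-b\|^2+\|a-b\|<r .
\end{equation}
To see this, take any maximizers $(a_\e,b_\e,m_\e)$ along any sequence $\e\to0$. They
correspond to points of $\Kc$, and $\|a_\e-b_\e\|^2=O(\e)$. Hence a subsequence converges
to some $(a,a,m)$, and along it
\[
M+\limsup\frac{\|a_\e-b_\e\|^2}{2\e}
\le\limsup\big(\ut(a_\e,m_\e)-\vt(b_\e,m_\e)\big)\le(\ut-\vt)(a,m)\le M .
\]
So $\|a_\e-b_\e\|^2/\e\to0$ and $M$ is attained at $(a,m)$. The claim follows from
Step~2. We now fix such an $\e$.

\medskip
\noindent\emph{Step 4: Reduction to one variable.}
Let $(a^*,b^*,m^*)$ be a maximizer, and let $z=(\tau,\zeta):=(a^*+b^*)/2\in E$. Define
\[
U(m):=\max_{a\in E}\Big[\ut(a,m)-\frac{\|a-z\|^2}{\e}\Big],\qquad
V(m):=\min_{b\in E}\Big[\vt(b,m)+\frac{\|b-z\|^2}{\e}\Big].
\]
By compactness of superlevel sets, these extrema are attained, and $U,-V$ are upper
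semicontinuous on $[-1,1]$. The parallelogram law gives
\begin{equation}\label{eq:parallelogram}
\ut(a,m)-\vt(b,m)-\frac{\|a-z\|^2+\|b-z\|^2}{\e}
=\Phi_\e(a,b,m)-\frac{\|a+b-2z\|^2}{2\e}.
\end{equation}
Thus $U-V\le M_\e$, with equality at $m^*$.

Take $m_j,n_j,P_j$ from Lemma~\ref{lem:parabola}. Let $a_j=(t_j,\mu_j)$ attain $U(m_j)$
and $b_j=(s_j,\nu_j)$ attain $V(n_j)$, and put $\theta_j=(a_j,m_j)$ and
$\iota_j=(b_j,n_j)$. Since $U(m_j)-V(n_j)\to M_\e>0$, we have
$(\theta_j,\iota_j)\in\Kc$ for large $j$. We may therefore assume that
$(a_j,b_j)\to(a,b)$. By semicontinuity, the left-hand side of \eqref{eq:parallelogram}
at $(a,b,m^*)$ is at least $M_\e$. Consequently $a+b=2z$, and $(a,b,m^*)$ maximizes
$\Phi_\e$ and so satisfies \eqref{eq:good}. For large $j$ it follows that $t_j,s_j<T$,
that $|m_j|,|n_j|<1$, and that
$\e^{-1}d_F^2(\theta_j,\iota_j)+d_F(\theta_j,\iota_j)<r$.

\medskip
\noindent\emph{Step 5: The contradiction.}
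By construction, $\ut$ minus the test function $\e^{-1}\|\cdot-z\|^2+P_j$ has a local
maximum at $\theta_j$, and $\vt$ minus the test function $-\e^{-1}\|\cdot-z\|^2+P_j$ has
a local minimum at $\iota_j$. Both test functions have the same second derivative
$X_j:=P_j''$ in $m$. By \eqref{eq:examples}, their linear functional derivatives at
these points are $\kappa_j+e_j$ and $\kappa_j-e_j$, where
\[
\kappa_j:=\e^{-1}K(\mu_j-\nu_j),\qquad e_j:=\e^{-1}K(\mu_j+\nu_j-2\zeta).
\]
Subtracting the two inequalities in \eqref{eq:strict} yields
\begin{align*}
2\gamma\le\frac2\e(t_j+s_j-2\tau)
&+G^e(\theta_j,\kappa_j'+e_j',\kappa_j''+e_j'',X_j)\\
&-G^e(\iota_j,\kappa_j'-e_j',\kappa_j''-e_j'',X_j).
\end{align*}
Since $a_j+b_j\to2z$, the first term tends to $0$, and $e_j',e_j''\to0$ uniformly by
\eqref{eq:Kcont}. The bounds in (i) and (ii) are uniform in $X_j$. Hence, by the choice
of $r$,
\[
2\gamma\le G^e(\theta_j,\kappa_j',\kappa_j'',X_j)
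-G^e(\iota_j,\kappa_j',\kappa_j'',X_j)+o(1)\le\gamma+o(1).
\]
This contradicts $\gamma>0$.
\end{proof}

\begin{remark}
The Hamiltonians of the filtering and mean field control problems in
\cite[Section 4]{source} are infima of functions affine in $X$, so they satisfy (a).
Theorem~\ref{thm:comparison} can therefore replace \cite[Theorem 3.1]{source} in both
applications. The verification of Assumption~\ref{ass:G} for those problems is a
separate matter, which we do not revisit.
\end{remark}

\section{A counterexample beyond the square root}\label{sec:counter}

We now show that the conditions (a) and (b) cannot both be dropped. Nothing in this
section is needed for Theorem~\ref{thm:comparison}. Fix $\beta\in(\frac12,1)$ and set
\[
\sigma_0(x,\mu)=\sin x,\qquad\alpha(x)=(1+x^2)^\beta,\qquad\chi(X)=\min\{X^+,1\}.
\]
This $\sigma_0$ satisfies all of \cite[Assumption 2.1]{source}. With
$\Gamma(x)=\sin x\cos x$, define
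\begin{equation}\label{eq:badG}
G(t,\mu,p,q,X):=\langle p,\mu\rangle
+\langle\alpha,\mu\rangle\,\chi\big(X+\langle p\,\Gamma,\mu\rangle\big).
\end{equation}

\begin{theorem}[Failure of comparison]\label{thm:counter}
The Hamiltonian \eqref{eq:badG} satisfies Assumption~\ref{ass:G}, and $G^e$ is
$CR(\mu)^{2\beta}$-Lipschitz in $X$. The function $v=0$ is a viscosity solution of
\eqref{eq:PDE}. There is a bounded upper semicontinuous subsolution $u$ with
$u(T,\cdot)=0$ and $\sup_\mu u(t,\mu)>0$ for every $t<T$.
\end{theorem}

The idea is as follows. On Dirac masses the equation describes a particle with unit
drift. The noise vanishes on $\pi\mathbb Z$, so the particle crosses these points only
to the right. The noise can carry it across the $j$-th gap in a time of order
$j^{-2\beta}\log^2j$, and these times are summable. The proof does not rely on this
picture.

\begin{proof}
\emph{Step 1: The transformed Hamiltonian.}
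The flow $\psi(\cdot,m)$ is an increasing diffeomorphism. It fixes $\pi\mathbb Z$ and
preserves each interval $I_j=(j\pi,(j+1)\pi)$, so $|\psi(x,m)-x|\le\pi$. On $I_j$, the
coordinate $\ell(y):=\log\tan\frac{y-j\pi}2$ satisfies
\begin{equation}\label{eq:lamperti}
\ell'=\frac1{|\sin y|}=\cosh\ell,\qquad\tanh\ell=-(-1)^j\cos y,\qquad
\ell(\psi(x,m))=\ell(x)+(-1)^jm .
\end{equation}
Differentiating the last identity in $x$ gives
\[
B_m(x):=\frac1{\pa_x\psi(x,m)}=\cosh m-\sinh m\cos x\in[e^{-|m|},e^{|m|}].
\]
Write $\alpha_m=\alpha\circ\psi(\cdot,m)$. By \eqref{eq:Ge} and \eqref{eq:P},
\begin{equation}\label{eq:badGe}
G^e(t,\mu,m,p,q,X)=\langle B_mp,\mu\rangle+\langle\alpha_m,\mu\rangle\,\chi(X).
\end{equation}
Since $|\psi(x,m)-x|\le\pi$, we have
\begin{equation}\label{eq:alpha}
\alpha_m+|\pa_m\alpha_m|+e^{-|m|}|\pa_x\alpha_m|\le C\alpha .
\end{equation}

\medskip
\noindent\emph{Step 2: Verification of Assumption~\ref{ass:G}, with $C_*=1$.}
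We have $|\langle B_mp,\mu\rangle|\le e^{|m|}R(\mu)^2|p|_q$. By \eqref{eq:alpha} and
Jensen's inequality, $\langle\alpha_m,\mu\rangle\le CR(\mu)^{2\beta}$. This proves (i)
and the Lipschitz bound in $X$.

For (ii), put $\eta=\mu-\nu$ and $\rho=\rho_F(\mu,\nu)$. Since $\chi$ is nondecreasing
with values in $[0,1]$, the left-hand side of (ii) is at most
\[
\langle B_m\kappa',\eta\rangle+\langle(B_m-B_n)\kappa',\nu\rangle
+|\langle\alpha_m-\alpha_n,\nu\rangle|+|\langle\alpha_m,\eta\rangle| .
\]
The first term is at most $Ce^{|m|}\rho^2/\e$ by Lemma~\ref{lem:commutator}. The
Cauchy--Schwarz inequality gives $\|\kappa'\|_\infty\le C\rho/\e$, so the second is at
most $C(e^{|m|}+e^{|n|})|m-n|\rho/\e$. The third is at most $C|m-n|R(\nu)^2$ by
\eqref{eq:alpha}.

For the fourth term, \eqref{eq:alpha} shows that the functions $e^{-|m|}\alpha_m$,
$m\in\R$, are locally equi-Lipschitz and uniformly $o(x^2)$ at infinity. By the
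Arzel\`a--Ascoli theorem, for each $\xi>0$ there are finitely many functions in
$C_c^\infty(\R)$ that approximate all of them within $\xi$ in the norm $|\cdot|_q$. Each
$f\in C_c^\infty(\R)$ satisfies $|\langle f,\eta\rangle|\le C_f\,\rho$, by Fourier
inversion and Cauchy--Schwarz. Hence
\[
|\langle\alpha_m,\eta\rangle|\le e^{|m|}\,\omega(\rho)\big(R(\mu)^2+R(\nu)^2\big),
\qquad\omega(r):=\inf_{\xi>0}(\xi+C_\xi r),
\]
and $\omega$ is a modulus. Thus (ii) holds with $\omega_G(r)=C(r+\omega(r))$.

\medskip
\noindent\emph{Step 3: Zero is a solution.}
Let a test function $\varphi$ have a local minimum at $\theta=(t,\mu,m)$ with $t<T$. Take
$x\in\operatorname{supp}\mu$, a bounded open interval $I\ni x$, and any $x'\in\R$. Apply
\eqref{eq:flat} to the perturbation $\mu+r(\mu(I)\delta_{x'}-\mu|_I)$, divide by $r$, and
let $r\downarrow0$. This gives
\[
\int_I\big(\delta_\mu\varphi(\theta,x')-\delta_\mu\varphi(\theta,y)\big)\,\mu(dy)\ge0 .
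\]
Shrinking $I$ to $x$, we see that $x$ minimizes $\delta_\mu\varphi(\theta,\cdot)$. So
$D_\mu\varphi(\theta)=0$ on $\operatorname{supp}\mu$. Since $\pa_t\varphi(\theta)\ge0$
and $\chi\ge0$, the subsolution inequality holds. At a local maximum of $\varphi$ we
likewise have $D_\mu\varphi(\theta)=0$ on $\operatorname{supp}\mu$,
$\pa_t\varphi(\theta)\le0$ and $\chi(\pa^2_{mm}\varphi(\theta))=0$. This gives the
supersolution inequality.

\medskip
\noindent\emph{Step 4: Construction of $u$.}
For $j\ge1$, let $A_j=\alpha(j\pi)>1$, define $Z_j>0$ by $\cosh Z_j=A_j$, and let
$J_j=\{y\in I_j:|\ell(y)|<Z_j\}$. Set
\[
h(y):=\begin{cases}
A_j^{-1}\big(1+Z_j+\ell(y)\big)\cosh\ell(y)&\text{if }y\in J_j\text{ for some }j\ge1,\\
1&\text{otherwise}.
\end{cases}
\]
The function $h$ is positive and locally bounded. It is right-continuous, because the
first formula tends to $1$ at the left endpoint of $J_j$. By \eqref{eq:lamperti},
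\[
\int_{I_j}h\,dy=2\arcsin\frac1{A_j}+\frac{2Z_j(1+Z_j)}{A_j}
\le\frac{C\log^2(2j)}{j^{2\beta}},
\]
which is summable since $2\beta>1$. So $g(y):=-\int_y^\infty h$ is finite, continuous and
negative, tends to $0$ at $+\infty$, and has right derivative $h$ everywhere. On $J_j$,
it is a quadratic polynomial in $\ell$ with $d^2g/d\ell^2=1/A_j$. Define
\[
u(t,\delta_y):=(g(y)+T-t)^+,\qquad u(t,\mu):=0\ \text{ if $\mu$ is not a Dirac mass}.
\]
Then $0\le u\le T$, $u(T,\cdot)=0$, and $\sup_\mu u(t,\mu)=T-t$. The Dirac masses form a
closed set on which $u$ is continuous, so $u$ is upper semicontinuous.

\medskip
\noindent\emph{Step 5: The function $u$ is a subsolution.}
Let $\ub-\varphi$ have a local maximum at $\theta=(t,\mu,m)$ with $t<T$. If
$\ub(\theta)=0$, then $\varphi$ has a local minimum at $\theta$, and Step~3 applies.
Otherwise $\mu=\delta_x$ for some $x$, and
\[
(t',x',m')\longmapsto g(\psi(x',m'))-t'-\varphi(t',\delta_{x'},m')
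\]
has a local maximum at $(t,x,m)$. Put $y=\psi(x,m)$. By \eqref{eq:flat}, the derivative
of $x'\mapsto\varphi(t,\delta_{x'},m)$ at $x$ is $D_\mu\varphi(\theta)(x)$. Taking right
derivatives in $t'$ and $x'$ gives $\pa_t\varphi(\theta)\ge-1$ and
$B_m(x)D_\mu\varphi(\theta)(x)\ge h(y)$. By \eqref{eq:badGe},
\[
\pa_t\varphi(\theta)+G^e(\theta,\Dc\varphi(\theta))
\ge-1+h(y)+\alpha(y)\,\chi\big(\pa^2_{mm}\varphi(\theta)\big).
\]
If $y$ lies in no $J_j$, then $h(y)=1$ and the right-hand side is nonnegative. If
$y\in J_j$, then \eqref{eq:lamperti} and the second-order condition in $m'$ give
$\pa^2_{mm}\varphi(\theta)\ge1/A_j$. Since $\alpha(y)\ge A_j>1$, the last term is at
least $1$, and the right-hand side is again nonnegative.
\end{proof}

\begin{remark}
The argument in \cite{source} breaks down at the end of its Step~3. The error caused by
the penalization contains the \emph{product} of a second moment and an exponential in
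$m$, while the time derivative of the penalization supplies only their \emph{sum}. In
our proof this is resolved by the restriction to $|m|\le1$ and by the choice of $w$.
\end{remark}

\appendix

\section{A Fourier commutator estimate}\label{app:commutator}

The next lemma is an elementary instance of the commutator estimates used in
\cite{GS,BEHZ}.

\begin{lemma}\label{lem:commutator}
For $\mu,\nu\in\Pc_2$ and $\eta=\mu-\nu$,
\[
\langle(K\eta)',\eta\rangle=0,\qquad
\Big|\int_\R\cos x\,(K\eta)'(x)\,\eta(dx)\Big|\le C\rho_F^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Write $F_k=F_k(\eta)$. We have
$(K\eta)'(x)=\int k\varpi(k)\operatorname{Im}\big(F_k\overline{f_k(x)}\big)\,dk$.
Integrating against $\eta$ gives the first identity, since $|F_k|^2$ is real. Next,
$2\cos x\,f_k=f_{k-1}+f_{k+1}$, so a shift in $k$ gives
\[
\int_\R\cos x\,(K\eta)'(x)\,\eta(dx)
=\frac12\int_\R\big[(k+1)\varpi(k+1)-k\varpi(k)\big]
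\operatorname{Im}\big(F_{k+1}\overline{F_k}\big)\,dk .
\]
We have $|(k\varpi)'|\le C\varpi$, and the values of $\varpi$ on any unit interval are
comparable. The bracket is therefore at most $C\sqrt{\varpi(k)\varpi(k+1)}$ in absolute
value. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Construction of the flow}\label{app:flow}

\begin{lemma}
Under Assumption~\ref{ass:sigma}, equation \eqref{eq:flow} has a unique solution, and
\eqref{eq:flowfacts} holds.
\end{lemma}

\begin{proof}
Since $\rho_F\le CW_1$, the coefficient $\sigma_0$ is Lipschitz with respect to
$|x-y|+W_1(\mu,\nu)$, say with constant $L_1$. For fixed $\mu$, the map
\[
h\longmapsto\sigma_0\big(\mathrm{id}+h,(\mathrm{id}+h)_\#\mu\big)
\]
is then $2L_1$-Lipschitz on the Banach space of bounded Borel functions. The
Cauchy--Lipschitz theorem gives a unique global solution
$\psi(\cdot,\mu,m)=\mathrm{id}+h_m$, and $|\psi(x,\mu,m)-\psi(x,\mu,n)|\le c|m-n|$. In
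particular,
\[
\sqrt{1+\psi(x,\mu,m)^2}\le\sqrt{1+x^2}+c|m|,
\]
and Minkowski's inequality gives $R(\mu_m)\le R(\mu)+c|m|$.

Let $\Pi$ be a $W_1$-optimal coupling of $\mu$ and $\nu$, and put
\[
e(m)=\int|\psi(x,\mu,m)-\psi(y,\nu,m)|\,\Pi(dx,dy).
\]
Then $W_1(\mu_m,\nu_m)\le e(m)$, and so
$e(m)\le W_1(\mu,\nu)+2L_1\big|\int_0^me(r)\,dr\big|$. Gronwall's lemma yields
\[
W_1(\mu_m,\nu_n)\le e^{2L_1|m|}\,W_1(\mu,\nu)+c|m-n|,
\]
which proves continuity.
\end{proof}

\end{document}
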